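\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\les}{\lesssim}
\newcommand{\bp}{\bar\partial}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\inon}[1]{\qquad\text{#1}}

\title[A short proof of Lagrangian regularity]{A short proof of Lagrangian interior regularity for the free boundary Euler equations with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the a~priori estimate of Disconzi, Kukavica, and Tuffaha for the three-dimensional incompressible free boundary Euler equations with surface tension and velocity in $H^{2.5+\epsilon}$. It rests on one energy identity, which comes from applying the chain rule to the area and volume integrands.
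\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A perfect incompressible fluid that fills a moving region $\Omega(t)$ in three dimensions and is subject to surface tension obeys
\begin{align}
&\partial_t u+(u\cdot\nabla)u+\nabla p=0,\qquad \dive u=0 \inon{in $\Omega(t)$},\label{euler1}\\
&p=\sigma\mathcal H \inon{on the free surface},\label{euler2}
\end{align}
and its free surface is transported by the flow. Here $u$ and $p$ are the velocity and the pressure, $\sigma>0$ is the coefficient of surface tension, and $\mathcal H$ is the sum of the principal curvatures. Disconzi, Kukavica, and Tuffaha \cite{DKT} proved a local-in-time a~priori estimate for this system, with the initial velocity measured in $H^{2.5+\epsilon}$ and its normal component measured in $H^{2.5}$ of the free surface. The purpose of this paper is to prove their theorem by a much shorter argument.

The exponent $2.5$ is the threshold for well-posedness even when there is no boundary \cite{BL}. For $\sigma=0$, under the Rayleigh--Taylor condition, the free boundary problem is well posed above this threshold \cite{WZZZ,IPTT}. For $\sigma>0$, irrotational flows of low regularity were treated by Alazard, Burq, and Zuily \cite{ABZ}. Rotational solutions were constructed by Schweizer \cite{Sch} and by Coutand and Shkoller \cite{CS07}, and Shatah and Zeng \cite{SZ08,SZ11} developed an Eulerian theory in $H^3$. More recent Eulerian estimates in $H^3$, built on two material derivatives of the velocity, appear in \cite{JL,HLY,LY}. In Lagrangian variables, the interior regularity was lowered to $H^{3.5}$ by Ignatova and Kukavica \cite{IK}, to $H^3$ by Disconzi and Kukavica \cite{DK}, and to $H^{2.5+\epsilon}$ in \cite{DKT}. We know of no other proof of the last result.

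Let $v$ and $q$ be the Lagrangian velocity and pressure. The proof in \cite{DKT} couples elliptic estimates for $q$ and $\partial_tq$, a fractional tangential energy estimate for $\partial_t v$, an $L^2$ estimate for $\partial_t^2v$, and div-curl estimates. The energy estimates are carried out term by term. They leave contributions of indefinite sign, which are absorbed by means of a non-homogeneous energy and a careful count of exponents.

Our argument uses three observations. First, suppose that the full norm $X$ of the solution is at most $M$. By interpolation, all strictly weaker norms then stay close to their initial values for a short time, so they have bounds independent of $M$. In particular, this applies to $\norm{\nabla v}_{L^\infty}$. Second, the capillary and pressure forces are the first variations of the area and the volume. One application of the chain rule, valid for any integrand, therefore gives an exact identity for the twice differentiated system. Third, the only term in this identity that H\"older's inequality does not control is bounded once we know that the whole vector $\partial_t^2v$, and not just its normal component, has a trace in $H^{-0.5}$. The outcome is
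\begin{equation*}
X^2\les 1+\norm{\partial_t^2v}_{L^2(\Omega)}^2+\norm{\bp(\partial_tv\cdot N)}_{L^2(\partial\Omega)}^2\les 1+X,
\end{equation*}
with constants independent of $M$, where $N$ is the outer normal and $\bp$ is the tangential gradient. This closes the estimate. There is no tangential energy estimate, no commutator estimate, and no count of exponents, and an elliptic problem for the pressure is solved only at $t=0$.

Several ingredients are inherited. The norms of $v$, the coercive part of the energy, and the recovery of $v$ from the differentiated boundary condition and div-curl estimates follow \cite{DKT}, which builds on \cite{CS07,IK,DK}. For the use of the Cauchy invariance see also \cite{KTV}. The determinant in the second variation of the area was exploited in \cite{CS07}. The cofactor cancellation and the normal trace estimate of \cite{DKT} are forerunners of Lemmas~\ref{Lid} and~\ref{Ltrace}. The variational view of the capillary problem is central to \cite{BG,SZ08}. Differentiating only in time and treating lower norms perturbatively are classical devices for quasilinear hyperbolic problems; see, e.g., \cite{DH}. We use no result from \cite{DKT}, and we quote only standard facts about Sobolev spaces and linear elliptic equations.

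The main statement, Theorem~\ref{T1}, concerns a periodic channel and is proved in Sections~\ref{sec3}--\ref{sec6}. In Section~\ref{sec7} we extend it to smooth bounded domains, without localizing the energy estimate. As in \cite{DKT}, the results are a~priori estimates for smooth solutions.

\section{The Lagrangian formulation and the main statement}\label{sec2}

Let $\Omega=\Omega(0)=\mathbb T^2\times(0,1)$, with rigid bottom $\Gamma_0=\mathbb T^2\times\{0\}$ and free top $\Gamma_1=\mathbb T^2\times\{1\}$, and let $N$ be the outer unit normal. Write $\eta$ for the flow of $u$, and set $v=u\circ\eta$, $q=p\circ\eta$, and $a=(\nabla\eta)^{-1}$. Repeated indices are summed, Greek ones over $1,2,3$ and Latin ones over $1,2$. The system \eqref{euler1}--\eqref{euler2} becomes
\begin{align}
&\partial_tv^\alpha+a^{\mu\alpha}\partial_\mu q=0\inon{in $\Omega$},\label{L1}\\
&a^{\mu\alpha}\partial_\mu v_\alpha=0\inon{in $\Omega$},\label{L2}\\
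&\partial_t\eta=v,\qquad \eta(0,x)=x,\qquad v(0)=v_0\inon{in $\Omega$},\label{L3}\\
&a^{\mu\alpha}N_\mu q+\sigma|a^TN|\Delta_g\eta^\alpha=0\inon{on $\Gamma_1$},\label{L4}\\
&v\cdot N=0\inon{on $\Gamma_0$}.\label{L5}
\end{align}
Here $g_{ij}=\partial_i\eta\cdot\partial_j\eta$, $g=\det(g_{ij})$, and $\Delta_gf=g^{-1/2}\partial_i(\sqrt g\,g^{ij}\partial_jf)$. Norms are taken over $\Omega$ unless another set is shown. We estimate
\begin{equation*}
X(t)=\norm{v}_{H^{2.5+\epsilon}}+\norm{\partial_tv}_{H^{1.5}}+\norm{\partial_t^2v}_{L^2}+\norm{q}_{H^{2.5}}+\norm{\partial_tq}_{H^1}.
\end{equation*}

\begin{Theorem}\label{T1}
Let $\sigma>0$, $\epsilon\in(0,1/2]$, and $K>0$. There are $T_*,C_*>0$, depending only on $\sigma$, $\epsilon$, and $K$, with the following property. If $v_0$ is smooth and divergence-free and
\begin{equation}\label{data}
\norm{v_0}_{H^{2.5+\epsilon}}+\norm{v_0\cdot N}_{H^{2.5}(\Gamma_1)}\le K,
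\end{equation}
then every smooth solution of \eqref{L1}--\eqref{L5} on an interval $[0,T]$ with $T\le T_*$ satisfies $X(t)\le C_*$ for $t\in[0,T]$.
\end{Theorem}

Since $v_0\cdot N=v_0^3$ on $\Gamma_1$, this contains \cite[Theorem~2.1]{DKT}, where $\epsilon<1/2$ and the pressure is bounded in the larger space $H^{2.25+\epsilon/2}$.

Throughout, $C$ denotes a constant depending only on $\sigma$, $\epsilon$, and $K$, and $\les$ denotes an inequality up to such a constant. We abbreviate
\begin{equation*}
w=\partial_tv,\qquad z=\partial_t^2v,\qquad n=a^TN,\qquad \bp=(\partial_1,\partial_2),\qquad \Delta_2=\partial_1^2+\partial_2^2.
\end{equation*}

\section{Preliminary estimates}\label{sec3}

We use Sobolev embedding, interpolation, the fact that the trace maps $H^r(\Omega)$ boundedly onto $H^{r-0.5}(\partial\Omega)$ for $r>0.5$, and the following standard inequalities \cite{LM,Ta}. If $U$ is $\Omega$ or $\Gamma_1$ and $\rho>\frac12\dim U$, then
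\begin{equation}\label{prod}
\norm{f_1f_2}_{H^r(U)}\les\norm{f_1}_{H^\rho(U)}\norm{f_2}_{H^r(U)},\qquad 0\le r\le\rho.
\end{equation}
On $\Gamma_1$ this extends by duality to $|r|\le\rho$. If $G$ is a fixed function, smooth near $0$ with $G(0)=0$, then
\begin{equation}\label{comp}
\norm{G(f)}_{H^\rho(U)}\les\norm{f}_{H^\rho(U)}
\end{equation}
whenever the right side is small. For $k=1$ and $k=3$,
\begin{equation}\label{lap}
\norm{f}_{H^k}\les\norm{\Delta f}_{H^{\max\{k-2,0\}}}+\norm{f}_{H^{k-0.5}(\Gamma_1)}+\norm{\partial_3f}_{H^{k-1.5}(\Gamma_0)}.
\end{equation}
We also use the div-curl estimate (see \cite{BB,CS07,ChS}): for $r\ge1$,
\begin{equation}\label{divcurl}
\norm{\phi}_{H^r}\les\norm{\phi}_{L^2}+\norm{\dive\phi}_{H^{r-1}}+\norm{\curl\phi}_{H^{r-1}}+\norm{\phi\cdot N}_{H^{r-0.5}(\partial\Omega)}.
\end{equation}

Next we rewrite the equations. Contracting \eqref{L1} with $\nabla\eta$ and then differentiating in time gives
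\begin{equation}\label{gradq}
\partial_\mu q=-\partial_\mu\eta\cdot w,\qquad \partial_\mu\partial_tq=-\partial_\mu\eta\cdot z-\partial_\mu v\cdot w.
\end{equation}
Let $J(F)=\det F$. We regard $J',J'',\dots$ as symmetric multilinear forms, evaluated at $F=\nabla\eta$. By \eqref{L2} and \eqref{L3} we have $J(\nabla\eta)=1$, so $a^T$ is the cofactor matrix of $\nabla\eta$. Hence $a$ is a quadratic polynomial in $\nabla\eta$, the Piola identity $\partial_\mu a^{\mu\alpha}=0$ holds, and $J'[\nabla\phi]=a^{\mu\alpha}\partial_\mu\phi_\alpha$ for every vector field $\phi$. Differentiating $J(\nabla\eta)=1$ two and three times, we obtain
\begin{equation}\label{div}
J'[\nabla w]=-J''[\nabla v,\nabla v],\qquad J'[\nabla z]=-D,\qquad D:=3J''[\nabla v,\nabla w]+J'''[\nabla v,\nabla v,\nabla v].
\end{equation}
On $\Gamma_1$ we have $n=\partial_1\eta\times\partial_2\eta$. On $\Gamma_0$ we have $\eta^3=0$, so $n$ is vertical and $v$ is horizontal at all times. Consequently,
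\begin{equation}\label{bottom}
\partial_t^jn\cdot z=0\inon{on $\Gamma_0$, for all $j\ge0$}.
\end{equation}

For a pair $P=(P_1,P_2)$ of vectors in $\mathbb R^3$, let $A(P)=|P_1\times P_2|$. On $\Gamma_1$ we have $A(\bp\eta)=|n|=\sqrt g$ and $(\partial A/\partial P_i)(\bp\eta)=\sqrt g\,g^{ij}\partial_j\eta$. Writing $\dive_2P=\partial_1P_1+\partial_2P_2$, we see that \eqref{L4} is the same as
\begin{equation}\label{bc}
qn=-\sigma\dive_2A'(\bp\eta)\inon{on $\Gamma_1$}.
\end{equation}
The function $A$ is smooth near $e=(e_1,e_2)=\bp\eta(0)$, and expanding the cross product gives
\begin{equation}\label{taylor}
A(e+h)=1+h_1^1+h_2^2+(h_1^1h_2^2-h_1^2h_2^1)+\tfrac12\bigl((h_1^3)^2+(h_2^3)^2\bigr)+O(|h|^3).
\end{equation}
The determinant in \eqref{taylor} contributes nothing to the linearized operator, because $\partial_1\partial_2=\partial_2\partial_1$. Thus
\begin{equation}\label{Lop}
L\phi:=-\dive_2\bigl(A''(e)\bp\phi\bigr)=-N\Delta_2(\phi\cdot N).
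\end{equation}
Differentiating \eqref{bc} in time and taking the normal component, we arrive at
\begin{equation}\label{bct}
\partial_tq-\sigma N\cdot Lv=(1-n\cdot N)\partial_tq-q\,\partial_tn\cdot N-\sigma N\cdot\dive_2\bigl((A''(\bp\eta)-A''(e))\bp v\bigr)\quad\text{on $\Gamma_1$}.
\end{equation}

\begin{Lemma}\label{Linit}
We have $X(0)\le C$.
\end{Lemma}

\begin{proof}
All quantities are evaluated at $t=0$, where $a=I$ and $w=-\nabla q$. By \eqref{div}, \eqref{bc}, and \eqref{L5},
\begin{equation*}
\Delta q=J''[\nabla v,\nabla v],\qquad q|_{\Gamma_1}=0,\qquad \partial_3q|_{\Gamma_0}=0.
\end{equation*}
So \eqref{prod} and \eqref{lap} give $\norm{q}_{H^3}+\norm{w}_{H^2}\le C$. It follows that $D$ is bounded in $L^2$ and that $(\nabla v)^Tw$ is bounded in $H^1$. By \eqref{gradq}, \eqref{div}, \eqref{Lop}, and \eqref{bct},
\begin{equation*}
\Delta\partial_tq=D-\dive\bigl((\nabla v)^Tw\bigr),\qquad \partial_tq|_{\Gamma_1}=-\sigma\Delta_2(v_0\cdot N),\qquad \partial_3\partial_tq|_{\Gamma_0}=-\partial_3v\cdot w.
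\end{equation*}
Now \eqref{data} and \eqref{lap} give $\norm{\partial_tq}_{H^1}\le C$, and \eqref{gradq} gives $\norm{z}_{L^2}\le C$.
\end{proof}

From here to the end of Section~\ref{sec5}, we fix $M\ge1$ and assume that
\begin{equation}\label{boot}
X(t)\le M\inon{for $t\in[0,T]$, where $T\le T_M$}.
\end{equation}
The time $T_M>0$ and the constants denoted by $C_M$ depend only on $M$, $\sigma$, $\epsilon$, and $K$. We decrease $T_M$ finitely many times, so that every error of the form $C_Mt^\theta$ with $\theta>0$ that occurs below is at most $1$. \emph{The constants $C$, and those in $\les$, never depend on $M$.}

\begin{Lemma}\label{Lshort}
For $t\in[0,T]$,
\begin{align}
&\norm{\nabla\eta-I}_{H^{1.5+\epsilon}}+\norm{a-I}_{H^{1.5+\epsilon}}+\norm{A''(\bp\eta)-A''(e)}_{H^{1+\epsilon}(\Gamma_1)}\le C_Mt,\label{small}\\
&\norm{v}_{H^{2.5+\epsilon/2}}+\norm{w}_{H^1}+\norm{q}_{H^2}\le C.\label{low}
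\end{align}
\end{Lemma}

\begin{proof}
By \eqref{L3}, $\norm{\nabla\eta-I}_{H^{1.5+\epsilon}}\les Mt$. The trace theorem and \eqref{comp} give the rest of \eqref{small}. The differences $v(t)-v(0)$, $w(t)-w(0)$, and $q(t)-q(0)$ are at most $Mt$ in $H^{1.5}$, $L^2$, and $H^1$, respectively. They are at most $2M$ in $H^{2.5+\epsilon}$, $H^{1.5}$, and $H^{2.5}$. By interpolation, they are at most $C_Mt^\theta\le1$ in the norms of \eqref{low}, for some $\theta=\theta(\epsilon)>0$. Lemma~\ref{Linit} then gives \eqref{low}.
\end{proof}

We use the following consequences without comment. The matrices $\nabla\eta$, $a$, $\nabla v$, and $\partial_ta$ are bounded by $C$ in $H^{1.5+\epsilon/2}$. Hence they are bounded by $C$ pointwise and as multipliers on $H^r$ for $0\le r\le1.5$. Also, $\norm{q}_{L^\infty}+\norm{D}_{L^2}\le C$. Finally, for small $T_M$ the pair $\bp\eta$ stays in a fixed compact neighborhood of $e$ on which $A$ is smooth.

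\section{Pressure and div-curl estimates}\label{sec4}

We show that $X$ is controlled, linearly, by the quantity
\begin{equation*}
Y(t)=\norm{z}_{L^2}+\norm{\bp(w\cdot N)}_{L^2(\Gamma_1)}.
\end{equation*}

\begin{Lemma}\label{Lell}
For $t\in[0,T]$, we have $X\les1+Y$.
\end{Lemma}

\begin{proof}
\emph{Estimates of $w$ and $q$.} By \eqref{L1} and \eqref{div},
\begin{equation*}
\curl w=\curl\bigl((I-a^T)\nabla q\bigr),\qquad \dive w=(\delta^{\mu\alpha}-a^{\mu\alpha})\partial_\mu w_\alpha-J''[\nabla v,\nabla v].
\end{equation*}
In $H^{0.5}$, the terms containing $I-a$ are at most $C_Mt$, and the last term is at most $C$. Moreover, $w\cdot N=0$ on $\Gamma_0$, and $\norm{w}_{L^2}+\norm{w}_{L^2(\Gamma_1)}\le C$ by \eqref{low}. So \eqref{divcurl} with $r=1.5$, followed by \eqref{gradq} and \eqref{low}, gives
\begin{equation*}
\norm{w}_{H^{1.5}}+\norm{q}_{H^{2.5}}\les1+Y.
\end{equation*}

\emph{Estimate of $\partial_tq$.} Consider the three terms on the right side of \eqref{bct}. The first is at most $C_Mt$ in $H^{0.5}(\Gamma_1)$, by \eqref{small}. The second is at most $C$ in $H^{0.5}(\Gamma_1)$, because $\norm{q\,\partial_ta}_{H^1}\le C$. The third is at most $C_Mt$ in $H^\epsilon(\Gamma_1)$, by \eqref{small} and because $H^{1+\epsilon}(\Gamma_1)$ is an algebra. Since $\epsilon\le0.5$, we conclude from \eqref{Lop} that
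\begin{equation}\label{key}
\norm{\partial_tq+\sigma\Delta_2(v\cdot N)}_{H^\epsilon(\Gamma_1)}\le C.
\end{equation}
In particular, $|\int_{\Gamma_1}\partial_tq|\le C$. By \eqref{gradq}, $\norm{\nabla\partial_tq}_{L^2}\les1+Y$. The Poincar\'e inequality therefore yields
\begin{equation*}
\norm{\partial_tq}_{H^1}\les1+Y.
\end{equation*}

\emph{Estimate of $v$.} The last two displays and \eqref{low} imply $\norm{v\cdot N}_{H^{2+\epsilon}(\Gamma_1)}\les1+Y$. By \eqref{gradq},
\begin{equation*}
\partial_t(\partial_\mu v\cdot\partial_\nu\eta-\partial_\nu v\cdot\partial_\mu\eta)=\partial_\mu(w\cdot\partial_\nu\eta)-\partial_\nu(w\cdot\partial_\mu\eta)=0,
\end{equation*}
which is the Cauchy invariance. Together with \eqref{L2} and \eqref{small}, it gives
\begin{equation*}
\norm{\curl v-\curl v_0}_{H^{1.5+\epsilon}}+\norm{\dive v}_{H^{1.5+\epsilon}}\le C_Mt.
\end{equation*}
Hence \eqref{divcurl} with $r=2.5+\epsilon$ yields $\norm{v}_{H^{2.5+\epsilon}}\les1+Y$.
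\end{proof}

\section{The $L^2$ estimate on $\partial_t^2v$}\label{sec5}

Let $\Psi$ be a smooth function of a matrix $F(t)$, and let $V$, $W$, $Z$ be the first three time derivatives of $F$. With the derivatives of $\Psi$ evaluated at $F$, set
\begin{equation*}
B_\Psi=\tfrac12\Psi''[W,W]+\Psi'''[V,V,W],\qquad R_\Psi=\tfrac52\Psi'''[V,W,W]+\Psi''''[V,V,V,W].
\end{equation*}
The chain rule gives
\begin{equation}\label{chain}
(\partial_t^2\Psi')[Z]=\Psi''[W,Z]+\Psi'''[V,V,Z]=\partial_tB_\Psi-R_\Psi.
\end{equation}
We apply this with $(\Psi,F)=(J,\nabla\eta)$ in $\Omega$ and with $(\Psi,F)=(A,\bp\eta)$ on $\Gamma_1$. In both cases $|V|\le C$, so
\begin{equation}\label{ptwise}
|B_J|+|R_J|\les1+|\nabla w|^2,\qquad |B_A|+|R_A|\les1+|\bp w|^2.
\end{equation}
Define the energy
\begin{equation*}
E=\frac12\norm{z}_{L^2}^2+\sigma\int_{\Gamma_1}B_A+\int_\Omega(D\,\partial_tq-qB_J).
\end{equation*}

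\begin{Lemma}\label{Lid}
Every smooth solution satisfies
\begin{equation}\label{identity}
\frac{dE}{dt}=\sigma\int_{\Gamma_1}R_A+\int_\Omega(5B_J\,\partial_tq-qR_J)+5\int_\Omega\partial_tq\,J''[\nabla v,\nabla z].
\end{equation}
\end{Lemma}

\begin{proof}
By the Piola identity, \eqref{L1} reads $w^\alpha+\partial_\mu(a^{\mu\alpha}q)=0$. Apply $\partial_t^2$, multiply by $z_\alpha$, and integrate by parts. There is no contribution from $\Gamma_0$, by \eqref{bottom}. On $\Gamma_1$ we insert \eqref{bc} and integrate by parts tangentially. The result is
\begin{equation}\label{weak}
\frac12\frac{d}{dt}\norm{z}_{L^2}^2+\sigma\int_{\Gamma_1}\bigl(\partial_t^2A'(\bp\eta)\bigr)[\bp z]=\int_\Omega\bigl(\partial_t^2(qJ')\bigr)[\nabla z].
\end{equation}
By \eqref{chain}, the boundary integrand is $\partial_tB_A-R_A$. Since $J$ is cubic, differentiating the definition of $D$ gives
\begin{equation*}
\partial_tD=3J''[\nabla v,\nabla z]+3J''[\nabla w,\nabla w]+6J'''[\nabla v,\nabla v,\nabla w]=3J''[\nabla v,\nabla z]+6B_J.
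\end{equation*}
Using this, \eqref{div}, and \eqref{chain}, we find that the interior integrand is
\begin{align*}
\bigl(\partial_t^2(qJ')\bigr)[\nabla z]
&=-D\,\partial_t^2q+2\,\partial_tq\,J''[\nabla v,\nabla z]+q(\partial_tB_J-R_J)\\
&=\partial_t(qB_J-D\,\partial_tq)+5\,\partial_tq\,\bigl(J''[\nabla v,\nabla z]+B_J\bigr)-qR_J.
\end{align*}
Substituting both expressions in \eqref{weak} proves \eqref{identity}.
\end{proof}

The last integral in \eqref{identity} contains $\nabla z$, while $z$ is controlled only in $L^2$. The next lemma allows us to integrate it by parts.

\begin{Lemma}\label{Ltrace}
For $t\in[0,T]$, we have $\norm{z}_{H^{-0.5}(\Gamma_1)}\le C_M$.
\end{Lemma}

\begin{proof}
By \eqref{gradq}, $\partial_i\eta\cdot z=-\partial_i\partial_tq-\partial_iv\cdot w$ for $i=1,2$. This is at most $C_M$ in $H^{-0.5}(\Gamma_1)$, because $\partial_tq$ is at most $C_M$ in $H^{0.5}(\Gamma_1)$ and $\partial_i$ is tangential. For $f\in H^1(\Omega)$, the Piola identity, \eqref{div}, and \eqref{bottom} give
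\begin{equation*}
\biggl|\int_{\Gamma_1}f\,n\cdot z\biggr|=\biggl|\int_\Omega(a^{\mu\alpha}z_\alpha\partial_\mu f-fD)\biggr|\le C_M\norm{f}_{H^1}.
\end{equation*}
So $n\cdot z$ is also at most $C_M$ in $H^{-0.5}(\Gamma_1)$. By \eqref{small}, the matrix with rows $\partial_1\eta$, $\partial_2\eta$, $n$ differs from $I$ by at most $C_Mt$ in $H^{1+\epsilon}(\Gamma_1)$. Its inverse is therefore bounded in that space, by \eqref{comp}, and acts boundedly on $H^{-0.5}(\Gamma_1)$, by \eqref{prod}.
\end{proof}

\begin{Lemma}\label{Len}
For $t\in[0,T]$, we have $Y^2\les1+X$.
\end{Lemma}

\begin{proof}
We first show that $|dE/dt|\le C_M$. By \eqref{ptwise} and H\"older's inequality, the first two integrals in \eqref{identity} are bounded by a constant times
\begin{equation*}
1+\norm{\bp w}_{L^2(\Gamma_1)}^2+\bigl(\norm{\partial_tq}_{L^3}+\norm{q}_{L^3}\bigr)\bigl(1+\norm{\nabla w}_{L^3}^2\bigr).
\end{equation*}
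This is at most $C_M$, since $H^{0.5}(\Omega)\subset L^3(\Omega)$. For the third integral, note that $J''[\nabla v,\nabla z]=\partial_ta^{\mu\alpha}\partial_\mu z_\alpha$. The Piola identity and \eqref{bottom} give
\begin{equation*}
\int_\Omega\partial_tq\,J''[\nabla v,\nabla z]=-\int_\Omega\partial_\mu\partial_tq\,\partial_ta^{\mu\alpha}z_\alpha+\int_{\Gamma_1}\partial_tq\,\partial_tn\cdot z.
\end{equation*}
The first term on the right is at most $C\norm{\partial_tq}_{H^1}\norm{z}_{L^2}$ in absolute value, and the second is at most $C\norm{\partial_tq\,\partial_ta}_{H^1}\norm{z}_{H^{-0.5}(\Gamma_1)}$. By Lemma~\ref{Ltrace}, both are at most $C_M$. Since $E(0)\le C$ by Lemma~\ref{Linit} and \eqref{ptwise}, we obtain
\begin{equation}\label{upper}
E(t)\le E(0)+C_Mt\le C.
\end{equation}

It remains to bound $E$ from below. By \eqref{Lop},
\begin{equation}\label{coer}
\int_{\Gamma_1}A''(e)[\bp w,\bp w]=\int_{\Gamma_1}Lw\cdot w=\norm{\bp(w\cdot N)}_{L^2(\Gamma_1)}^2.
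\end{equation}
By \eqref{small}, replacing $A''(e)$ with $A''(\bp\eta)$ changes the left side by at most $C_Mt$. The remaining terms of $E$ are at most linear in $X$. Indeed, by \eqref{low} and \eqref{ptwise},
\begin{equation*}
\int_{\Gamma_1}\bigl|A'''[\bp v,\bp v,\bp w]\bigr|\les\norm{w}_{H^{1.5}},\qquad
\int_\Omega|D\,\partial_tq|\les\norm{\partial_tq}_{L^2},\qquad
\int_\Omega|qB_J|\les1+\norm{w}_{H^1}^2\les1.
\end{equation*}
Hence
\begin{equation*}
E\ge\frac12\norm{z}_{L^2}^2+\frac\sigma2\norm{\bp(w\cdot N)}_{L^2(\Gamma_1)}^2-C(1+X),
\end{equation*}
and the lemma follows from \eqref{upper}.
\end{proof}

\section{The concluding estimate}\label{sec6}

\begin{proof}[Proof of Theorem~\ref{T1}]
Under the assumption \eqref{boot}, Lemmas~\ref{Lell} and~\ref{Len} give
\begin{equation*}
X^2\les1+Y^2\les1+X.
\end{equation*}
Thus $X\le C_*$ on $[0,T]$, with a constant $C_*\ge1$ that does not depend on $M$. By Lemma~\ref{Linit}, we may choose $C_*$ so that also $X(0)\le C_*$.

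Now set $M=2C_*$ and $T_*=T_M$. Given a smooth solution on $[0,T]$ with $T\le T_*$, let $T'\in[0,T]$ be the largest time such that $X\le M$ on $[0,T']$. Then \eqref{boot} holds on $[0,T']$, so $X\le M/2$ there. As $X$ is continuous, this forces $T'=T$.
\end{proof}

\section{The case of a general domain}\label{sec7}

Let $\Omega\subset\mathbb R^3$ now be a bounded domain whose boundary $\Gamma$ is smooth and entirely free. We consider \eqref{L1}--\eqref{L4} with $\Gamma_1=\Gamma$ and $\Gamma_0=\emptyset$, and we allow all constants to depend on $\Omega$.

\begin{Theorem}\label{T2}
Theorem~\ref{T1} holds in this setting, with $T_*$ and $C_*$ depending also on $\Omega$. It remains true if \eqref{data} is replaced by $X(0)\le K$. In both cases, the surface $\eta(t,\Gamma)$ is bounded in $H^4$ by a constant of the same kind, in the sense of local graph representations.
\end{Theorem}

\begin{proof}
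The inequalities \eqref{prod}--\eqref{divcurl} hold on $\Omega$ and $\Gamma$, and in \eqref{comp} the function $G$ may also depend smoothly on $x$. Let $\bp$ be the differential along $\Gamma$, let $-\dive_2$ be its adjoint, and let $\Delta_2$ be the Laplace--Beltrami operator of $\Gamma$. For a linear map $P\colon T_x\Gamma\to\mathbb R^3$, put $A(x,P)=|P\tau_1\times P\tau_2|$, where $\tau_1,\tau_2$ is any orthonormal basis of $T_x\Gamma$. Primes denote derivatives in $P$, and $e$ is the inclusion $T_x\Gamma\to\mathbb R^3$. Then $\int_\Gamma A(x,\bp\eta)$ is the area of $\eta(\Gamma)$, and the first variation formula shows that \eqref{L4} is again \eqref{bc}. Hence \eqref{bct} and Lemma~\ref{Lid} are unchanged.

The expansion \eqref{taylor} holds at each point of $\Gamma$ in the frame $(\tau_1,\tau_2,N)$, and the determinant in it vanishes on matrices of rank one. So the operator $L\phi=-\dive_2(A''(e)\bp\phi)$ has principal symbol $|\xi|^2N\otimes N$, and \eqref{Lop} becomes
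\begin{equation*}
L\phi=-N\Delta_2(\phi\cdot N)+L_1\phi,
\end{equation*}
where $L_1$ is a first order operator on $\Gamma$ with smooth coefficients. The proof of Theorem~\ref{T1} changes in four places.
\begin{enumerate}
\item In Lemma~\ref{Linit}, the boundary values at $t=0$ are $q=\sigma\mathcal H$, which is a fixed smooth function, and
\begin{equation*}
\partial_tq=-\sigma\Delta_2(v_0\cdot N)+\sigma N\cdot L_1v_0-q\,\partial_tn\cdot N,
\end{equation*}
which is at most $C$ in $H^{0.5}(\Gamma)$. If we assume $X(0)\le K$, this lemma is not needed, and \eqref{data} is used nowhere else.
\item The derivation of \eqref{key} has the extra term $\sigma N\cdot L_1v$. It is at most $C$ in $H^\epsilon(\Gamma)$, by \eqref{low}.
\item In Lemma~\ref{Ltrace}, the pair $(\partial_1\eta\cdot z,\partial_2\eta\cdot z)$ is replaced by the tangential part of $(\nabla\eta)^Tz$, to which \eqref{gradq} applies in the same way. The matrix to be inverted is $(I-N\otimes N)(\nabla\eta)^T+N\otimes n$, which again differs from $I$ by at most $C_Mt$ in $H^{1+\epsilon}(\Gamma)$.
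\item The right side of \eqref{coer} has the extra term $\int_\Gamma L_1w\cdot w$. By \eqref{low}, its absolute value is at most $C\norm{w}_{H^1(\Gamma)}\norm{w}_{L^2(\Gamma)}\les X$.
\end{enumerate}
This proves that $X\le C_*$.

We turn to the free surface. The map $\eta$ is bounded in $H^{2+\epsilon}(\Gamma)$, hence in $C^{1,\epsilon/2}(\Gamma)\cap W^{2,r}(\Gamma)$ for some $r>2$. For small $T_*$ it is also close to the identity in $C^1$. Thus $\eta(t,\Gamma)$ is covered by a fixed number of graphs of functions $\psi$, defined on discs of fixed size and bounded in $C^{1,\epsilon/2}$, and the graphs over slightly smaller discs still cover it. The changes of variables between coordinates on $\Gamma$ and graph coordinates are bounded in $C^1\cap W^{2,r}$, together with their inverses, so they preserve $H^2$ bounds. Since $\mathcal H\circ\eta=q/\sigma$ is bounded in $H^2(\Gamma)$, each $\psi$ solves a uniformly elliptic equation
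\begin{equation*}
b^{ij}(\nabla\psi)\partial_i\partial_j\psi=f,
\end{equation*}
with $b^{ij}$ smooth and $f$ bounded in $H^2\subset C^{0,\epsilon/2}\cap W^{1,4}$. We apply interior estimates \cite{GT} on successively smaller discs. The Schauder estimate bounds $\psi$ in $C^{2,\epsilon/2}$. The $W^{2,4}$ estimate for the once differentiated equation bounds $\psi$ in $W^{3,4}$. The $H^2$ estimate for the twice differentiated equation then bounds $\psi$ in $H^4$.
\end{proof}

\begin{Remark}
Theorem~\ref{T2} is the counterpart of \cite[Theorems~12.1 and~12.2]{DKT}, where the moving surface is bounded in $H^{3+\epsilon}$. Those statements admit $\epsilon=0$, and the first has constants that depend on the domain only through $\norm{\Gamma}_{H^{3.75+\epsilon/2}}$. We claim neither of these two features. Regarding the second, at $t=0$ we have $\nabla q=-\partial_tv$ in $\Omega$ and $q=\sigma\mathcal H$ on $\Gamma$. A bound on $\norm{q}_{L^2}+\norm{\partial_tv}_{H^{1.5}}$ therefore bounds $\mathcal H$ in $H^2(\Gamma)$, so the constants must depend on the initial surface at the level of $H^4$.
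\end{Remark}

\end{document}
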